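\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}

\title{Classification of the subwavelength localized modes created by a size defect in a bubbly crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a square crystal of circular bubbles of radius $R$ in which one bubble has radius $r$. Ammari, Fitzpatrick, Hiltunen and Yu showed that, at high contrast, a small change of radius of the right sign creates a localized mode if the bubbles are very small or almost touching. In this paper both radii range over $(0,1/2)$, the contrast is fixed, and the only hypothesis is that the wavenumbers at the top of the first band are less than one. We prove that an explicit subwavelength window above this band contains at most one defect mode, and we determine exactly when it contains one. The radii for which no mode leaves the band form an interval with endpoint $R$. This interval reduces to a point for exactly one critical radius, at which perturbations of both signs localize. We also find the asymptotics of the defect frequency, including the prefactor, uniformly as the contrast grows. The key fact is that a modified Neumann-to-Dirichlet map of the defect is concave in $\ln r$.
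\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35P15, 35J05, 35C20.

\smallskip
\noindent\textbf{Keywords.} bubble, subwavelength resonance, phononic crystal, point defect, Neumann-to-Dirichlet map.

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength much larger than its size \cite{Minnaert}. A periodic array of bubbles therefore has a bandgap at wavelengths much larger than its period \cite{bandgap}. For a square array, the first band reaches its maximum $\omega_*$ at the corner of the Brillouin zone \cite{ALZ}. A defect which pushes a frequency above $\omega_*$ traps sound in a subwavelength region.

The simplest such defect is a single bubble whose radius is changed from $R$ to $r=R+\epsilon$. It was analysed by Ammari, Fitzpatrick, Hiltunen and Yu \cite{AFHY}. For a small density ratio $\delta$ and small $|\epsilon|$, they proved that a localized mode exists in two regimes: $R$ small with $\epsilon<0$, and $R$ close to half the period with $\epsilon>0$. They found that the distance from its frequency to $\omega_*$ is exponentially small, and computed the exponent up to an error $O(1+1/|\epsilon\ln\delta|)$. Their computations indicate that the two regimes meet at $R\approx0.326$. The theorem does not cover intermediate radii or large perturbations, and it gives no criterion for the absence of a mode.

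Several related problems have been studied since. Lines of smaller bubbles in a dilute crystal are treated in \cite{AHY}, and defects in the material parameters in \cite{ADH}. The reduction of non-periodic systems to a capacitance operator as $\delta\to0$ is justified in \cite{AMQ}. Eigenvalues created by weak line defects in photonic crystals are counted in \cite{BHPRW}. The closest recent result is that of Gong, Li and Zhang \cite{GLZ}. They consider a finite chain of almost touching spheres with one smaller sphere, pass to a tridiagonal limiting matrix, and find the exact threshold for an eigenvalue above the band. As far as we know, no such threshold was known for the crystal of \cite{AFHY}, even in the limit $\delta\to0$.

The aim of this paper is to solve the problem of \cite{AFHY} for all radii, without passing to a limit. We take the period to be one and assume only that the wavenumbers in the liquid and in the gas are less than one at the frequency $\omega_*$. We work in a window $(\omega_*,\omega_\sharp)$ of the gap, where $\omega_\sharp$ is explicit and does not tend to zero with $\delta$. Theorem \ref{thm:main} gives two intervals $\I\subset\J\subset(0,1/2)$ such that the window contains exactly one mode if $r\in\J\setminus\I$, and none otherwise. The interval $\J$ exhausts $(0,1/2)$ as $\delta\to0$. The interval $\I$ has $R$ as its left endpoint if $R<R_0$ and as its right endpoint if $R>R_0$, for a unique critical radius $R_0$. If $R=R_0$, then $\I=\{R\}$. Theorem \ref{thm:asym} gives the frequency for $r$ near $R$, with an exponentially small relative error. Its distance to $\omega_*$ behaves like $e^{-c/|\epsilon|}$ if $R\ne R_0$, and like $e^{-c/\epsilon^2}$ if $R=R_0$. We also show that the sign rule of \cite{AFHY} is only local: a large enough defect can localize in a dilute crystal, and a suitably small one always does so in a dense crystal.

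A change of radius alters the stiffness and the mass of the resonator in competing directions, so the usual monotonicity arguments do not apply. We replace monotonicity by concavity. After a rank-one modification, every Fourier multiplier of the Neumann-to-Dirichlet map of the defect is concave in $\ln r$, and the rest of the crystal contributes a nonnegative operator. The other tools are known. Dirichlet--Neumann bracketing at high contrast is used in \cite{HL}, and exact boundary operators for periodic exteriors in \cite{Fliss}. Extracting the logarithmic singularity of the resolvent is the method of Simon \cite{Simon}, who also observed binding at second order; it is applied to bubbly crystals in \cite{AFHY}.

In Section \ref{sec:prelim} we fix the notation and locate the bandgap. Section \ref{sec:red} reduces the defect problem to a scalar equation. The main results are proved in Section \ref{sec:main}. Section \ref{sec:ex} applies them to the numerical examples of \cite{AFHY}, and Section \ref{sec:end} lists some remaining questions.

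\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $Y=(-1/2,1/2)^2$, and let $D_r$ be the disk of radius $r$ centred at the origin. We write $B=D_{1/2}$, $\Gamma=\p B$ and $\Omega=\R^2\setminus\overline B$, and use polar coordinates $(\rho,\theta)$.

Let $\delta\in(0,1)$ be the ratio of the density of the gas to that of the liquid. We normalize the speed of sound to be $1$ in the liquid and $1/\tau$ in the gas, where $\tau>0$ is arbitrary; in \cite{AFHY}, $\tau=1$. The acoustic transmission problem at frequency $\omega$ is the weak form of
\begin{equation}\label{eq:pde}
\nabla\cdot a\nabla u+\omega^2bu=0,\qquad
(a,b)=\begin{cases}(1/\delta,\ \tau^2/\delta)&\text{in the bubbles},\\ (1,1)&\text{in the liquid}.\end{cases}
\end{equation}
We always write $\lambda=\omega^2$, with matching subscripts, and
\[
q_U[u]=\int_U\big(a|\nabla u|^2-\lambda b|u|^2\big)\dx x .
\]
The associated sesquilinear form is $q_U(u,v)$, and similarly for other forms.

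For $0<r<1/2$, let $\lambda_Y(r)$ be the first Dirichlet eigenvalue of \eqref{eq:pde} in the square $Y$ containing the bubble $D_r$. Let $\phi_r>0$ be its eigenfunction, with $\int_Yb\phi_r^2=1$. A trial function equal to $1$ in $D_r$ and logarithmic in $B\setminus D_r$ gives
\begin{equation}\label{eq:upper}
\lambda_Y(r)\le\frac{2\delta}{\tau^2r^2\ln(1/2r)}.
\end{equation}
Here and below, $\ln(1/2r)$ means $\ln\frac1{2r}$.

Let $v_r\in H^1_0(Y)$ minimize the Dirichlet integral among functions equal to $1$ on $D_r$, and let $\capa(r)$ be the minimum. If $\delta\to0$ and $r\to r'\in(0,1/2)$, then
\begin{equation}\label{eq:limit}
\frac{\lambda_Y(r)}{\delta}\to\frac{\capa(r')}{\pi\tau^2r'^2},\qquad
\frac{\phi_r}{\sqrt\delta}\rightharpoonup\frac{v_{r'}}{\sqrt\pi\,\tau r'}\quad\text{in }H^1_0(Y).
\end{equation}
Indeed, the trial function $v_r$ gives the upper bound for the first limit. Hence $\phi_r/\sqrt\delta$ is bounded in $H^1_0(Y)$, and each weak limit equals $1/(\sqrt\pi\tau r')$ on $D_{r'}$. Lower semicontinuity of the Dirichlet integral then gives both claims.

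\subsection{Bubbly crystals and subwavelength bandgaps}

The unperturbed crystal consists of the bubbles $D_R+n$, $n\in\Z^2$, where $0<R<1/2$. Let $\omega_1^\alpha\le\omega_2^\alpha\le\cdots$, $\alpha\in[0,2\pi]^2$, be its Bloch frequencies. Put $\alpha^*=(\pi,\pi)$, $\omega_*=\max_\alpha\omega_1^\alpha$ and $\phi=\phi_R$. Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
\omega_*<\bar\omega:=\min\{1,1/\tau\}.
\end{equation}
Since $\lambda_1^\alpha\le\lambda_Y(R)$ by the min-max principle, \eqref{eq:upper} shows that \eqref{H} holds whenever
\begin{equation}\label{eq:suff}
2\delta<\min\{1,\tau^2\}\,R^2\ln(1/2R).
\end{equation}
Comparison with the Laplacian shows that $\lambda_1^{\alpha^*}$ and $\lambda_Y(r)$ are at least $2\pi^2/\max\{1,\tau^2/\delta\}$. So \eqref{H} implies
\begin{equation}\label{eq:delta}
\delta<\tfrac1{19}\min\{1,\tau^2\},\qquad \lambda_Y(r)\ge2\pi^2\delta/\tau^2\quad\text{for all }r.
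\end{equation}

Unless a limit in $\delta$ is indicated, our results hold for each fixed $(R,\delta,\tau)$ satisfying \eqref{H}. We call an estimate \emph{uniform at high contrast} if, for each $\tau$ and each compact $\mathcal K\subset(0,1/2)$, there is $\delta_0>0$ such that its constants are independent of $R\in\mathcal K$ and $\delta\le\delta_0$.

\begin{lem}\label{lem:cell}
Let $R\le R_1\le1/2$, $0\le\lambda\le\bar\lambda$ and $4\lambda\ln(1/2R_1)\le1$. If $u\in H^1(Y)$ has mean zero on every circle $|x|=\rho\le R_1$, then, with norms in $L^2(Y)$,
\[
\lambda\|u\|^2\le\tfrac14\|\nabla u\|^2,\qquad q_Y[u]\ge\|\nabla u\|^2-\lambda\|u\|^2 .
\]
\end{lem}

\begin{proof}
Let $u_B$ and $u_Y$ be the averages of $u$ over $B$ and $Y$. By the Cauchy--Schwarz inequality in $\rho$, the mean of $u$ on any circle in $B$ centred at the origin has modulus at most $(\ln(1/2R_1)/2\pi)^{1/2}\|\nabla u\|$. Hence $\lambda|u_B|^2\le\|\nabla u\|^2/8\pi$. Moreover, $\|u-u_Y\|\le\|\nabla u\|/\pi$ and $|u_Y-u_B|\le(4/\pi-1)^{1/2}\|u-u_Y\|$. As $\lambda\le1$,
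\[
\lambda\|u\|^2\le\Big[\frac1{\pi^2}+\Big(\frac{\sqrt{4/\pi-1}}{\pi}+\frac1{\sqrt{8\pi}}\Big)^2\Big]\|\nabla u\|^2\le\frac14\|\nabla u\|^2 .
\]
Wirtinger's inequality on circles gives $\int_{D_R}|u|^2\le\frac14\int_{D_R}|\nabla u|^2$. Since $\lambda b\le1/\delta$, the difference between the two sides of the second inequality is at least $(\frac3{4\delta}-1)\int_{D_R}|\nabla u|^2\ge0$.
\end{proof}

Let $\omega_B$ be the first Dirichlet frequency of the disk $B$ containing the bubble $D_R$, so that $\omega_B>\omega_Y(R)$. Define
\begin{equation}\label{eq:sharp}
\omega_\sharp=\min\Big\{\bar\omega,\ \max\big\{\omega_B,\ (4\ln(1/2R))^{-1/2}\big\}\Big\}.
\end{equation}
From now on, $R_1=1/2$ if the inner maximum is $\omega_B$, and $R_1=R$ otherwise. In both cases, every $\lambda\in[0,\lambda_\sharp)$ satisfies the assumptions of Lemma \ref{lem:cell} and lies below the first Dirichlet eigenvalue of \eqref{eq:pde} in $D_{R_1}$.

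Suppose that $u\in H^1(Y)$ has mean zero on the single circle $|x|=R_1$. Let $u^\circ\in H^1_0(D_{R_1})$ be its angular mean in $D_{R_1}$, extended by zero. Then Lemma \ref{lem:cell} applies to $\tilde u=u-u^\circ$, and
\begin{equation}\label{eq:split}
q_Y[u]=q_Y[u^\circ]+q_Y[\tilde u],
\end{equation}
where $q_Y$ is coercive on $H^1_0(D_{R_1})$ for $\lambda<\lambda_\sharp$.

The following proposition is a fixed-contrast form of results of \cite{bandgap,ALZ}.

\begin{prop}\label{prop:gap}
We have $\omega_*=\omega_1^{\alpha^*}=\omega_Y(R)<\omega_\sharp\le\min_\alpha\omega_2^\alpha$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, $q_Y\ge0$ on a hyperplane of $H^1(Y)$ when $\lambda<\lambda_\sharp$. Hence $\lambda_2^\alpha\ge\lambda_\sharp$.

An eigenfunction for $\lambda_1^{\alpha^*}$ can be chosen even or odd in each variable. If it were odd in one of them, it would have mean zero on all circles, and Lemma \ref{lem:cell} with $R_1=1/2$ would contradict $q_Y[u]=0$. So it is even and antiperiodic in both variables, and it vanishes on $\p Y$. Thus $\lambda_Y(R)\le\lambda_1^{\alpha^*}\le\lambda_*\le\lambda_Y(R)$. Finally, $\omega_*<\omega_\sharp$ because $\omega_Y(R)<\omega_B$.
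\end{proof}

\section{Boundary representation for bubbly crystals with a defect}\label{sec:red}

\subsection{Problem formulation}

We now replace the central bubble by $D_r$, where $0<r<1/2$. A \emph{defect frequency} is a number $\omega\in(\omega_*,\omega_\sharp)$ for which \eqref{eq:pde} has a nonzero solution in $H^1(\R^2)$. A local change of the coefficients preserves the essential spectrum, and eigenfunctions in a gap decay exponentially \cite{FK,KK}. The defect frequencies therefore account for all the spectrum in this window, and their modes are localized.

Let $\gamma$ be the trace on $\Gamma$, and let $\langle h,f\rangle=\int_0^{2\pi}h\bar f\dx\theta$ be the pairing of $H^{\pm1/2}(\Gamma)$. We write $\hat h_n$ for Fourier coefficients, $m(h)=\hat h_0$ for the mean, and $m(u)=m(\gamma u)$. With $j_{n,k}$ the positive zeros of the Bessel function $J_n$, put
\[
\eta(t)=\frac{tJ_1(t)}{J_0(t)}=\sum_{k\ge1}\frac{2t^2}{j_{0,k}^2-t^2},\qquad \eta_\lambda=\eta(\omega/2).
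\]
On $(0,1/2]$ the quotient $\eta(t)/t^2$ increases from $1/2$ to $0.516\ldots$, so
\begin{equation}\label{eq:eta}
t^2/2\le\eta(t)\le0.52\,t^2\qquad(0\le t\le1/2).
\end{equation}
We split $q_{\R^2}$ into an interior and an exterior form,
\[
q^{\rm in}[u]=q_B[u]+2\pi\eta_\lambda|m(u)|^2,\qquad q^{\rm ex}[u]=q_\Omega[u]-2\pi\eta_\lambda|m(u)|^2 .
\]
The rank-one term is chosen so that the free wave $J_0(\omega\rho)$ satisfies the natural boundary condition of $q^{\rm in}$. Only $q^{\rm in}$ depends on $r$.

\subsection{The interior operator}

Given $h\in H^{-1/2}(\Gamma)$, we seek $u\in H^1(B)$ with $q^{\rm in}(u,v)=\langle h,\gamma v\rangle$ for all $v\in H^1(B)$. This means that $u$ solves \eqref{eq:pde} in $B$ and that $\rho\p_\rho u+\eta_\lambda m(u)=h$ on $\Gamma$. We call $h$ the \emph{datum} of $u$ and set $Z(r,\lambda)h=\gamma u$. By rotational symmetry, $Ze^{in\theta}=z_ne^{in\theta}$ with $z_{-n}=z_n$ real.

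Throughout, a dot denotes the derivative with respect to $\ln r$. The next lemma is proved in Subsection \ref{sub:concave}.

\begin{lem}\label{lem:Z}
Let $0<r<1/2$ and $0<\lambda\le\bar\lambda$. The interior problem is uniquely solvable, and $Z:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is analytic in $(r,\lambda)$. Moreover:
\begin{itemize}
\item[(i)] $\ddot z_n<0$ for every $n\in\Z$.
\item[(ii)] For $n\ne0$, $\dot z_n<0$ and $\tanh(|n|\ln(1/2r))\le|n|z_n\le4/3$.
\item[(iii)] $z_0\le\ln(1/2r)-\delta/(\tau^2\lambda r^2)$, and $\dot z_0<0$ if $(1-\delta)\tau^2\lambda r^2\ge4\delta$.
\item[(iv)] Let $(r,\mu)$ range over a compact subset of $(0,1/2)\times(0,\infty)$, and let $\lambda=\delta\mu$ with $\delta\to0$. Then $Z$ and each of its derivatives in $(r,\mu)$ remain bounded, and, uniformly in $n\neq0$,
\[
z_0\to\ln(1/2r)-\frac{2}{\tau^2\mu r^2},\qquad |n|z_n\to\tanh(|n|\ln(1/2r)).
\]
\end{itemize}
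\end{lem}

\subsection{The exterior operator}

Given $h$, we seek $u\in H^1(\Omega)$ with $q^{\rm ex}(u,v)=\langle h,\gamma v\rangle$ for all $v\in H^1(\Omega)$, and set $T_\lambda h=\gamma u$. We define $T^Y_\lambda$ in the same way, with $H^1(\Omega)$ replaced by its subspace $\mathcal H_Y$ of functions vanishing outside $Y$. Note that $T^Y_\lambda$ does not depend on $R$ or $\delta$.

\begin{lem}\label{lem:T}
The operator $T^Y_\lambda$ is well defined, nonnegative and analytic for $0\le\lambda\le1$. The operator $T_\lambda$ is well defined, analytic and nondecreasing for $\lambda_*<\lambda<\lambda_\sharp$. On this interval $T^Y_\lambda\le T_\lambda$, and $\|T_\lambda\|$ is bounded independently of $\lambda$.
\end{lem}

\begin{proof}
Let $\mathcal P\subset H^1(\Omega)$ consist of the functions with mean zero on each circle $|x-n|=R_1$, $n\ne0$. We first show that $q^{\rm ex}$ is coercive on $\mathcal P$ for $0\le\lambda<\lambda_\sharp$. Applying \eqref{eq:split} in each cell $Y+n$, $n\neq0$, we may assume that $u=\tilde u$ in these cells. Put
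\[
\Theta^2=\frac1{2\pi}\int_0^{2\pi}\max_{1/2\le\rho\le1/\sqrt2}|u(\rho,\theta)|^2\dx\theta .
\]
For $\rho,\rho'\in[1/2,3/2]$ and almost every $\theta$,
\[
|u(\rho,\theta)|\le|u(\rho',\theta)|+\Big(\ln3\int_{1/2}^{3/2}|\p_\rho u|^2\rho\dx\rho\Big)^{1/2}.
\]
Take the maximum over $\rho\le1/\sqrt2$, and then the quadratic mean over the points $(\rho',\theta)$ of the annulus $1/\sqrt2<\rho'<3/2$. This annulus has area $7\pi/4$ and lies outside $Y$. Lemma \ref{lem:cell} gives, with norms in $L^2(\Omega)$,
\[
\lambda\Theta^2\le\Big(\frac1{\sqrt{7\pi}}+\sqrt{\frac{\ln3}{2\pi}}\Big)^2\|\nabla u\|^2\le0.4\,\|\nabla u\|^2 .
\]
Now $\int_{Y\setminus B}|u|^2\le\pi\Theta^2/4$, and $2\pi\eta_\lambda|m(u)|^2\le0.26\,\pi\lambda\Theta^2$ by \eqref{eq:eta}. Using Lemma \ref{lem:cell} again,
\[
q^{\rm ex}[u]\ge\big(1-\tfrac14-0.51\pi\cdot0.4\big)\|\nabla u\|^2\ge\tfrac1{10}\|\nabla u\|^2 .
\]
The same estimates, for one fixed positive $\lambda$, bound $\|u\|$ by a multiple of $\|\nabla u\|$. This proves coercivity on $\mathcal P$. Since the functions $u^\circ$ have zero trace on $\Gamma$, it also proves
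\begin{equation}\label{eq:trace}
q^{\rm ex}[u]\ge c\|\gamma u\|_{H^{1/2}}^2\qquad(u\in\mathcal P),
\end{equation}
with $c>0$ independent of $\lambda$. For $u\in\mathcal H_Y$ the argument is valid for all $\lambda\le1$, which gives the claims on $T^Y_\lambda$.

Extend $\phi$ by zero, and let $\mathcal N=\{\sum_{n\ne0}c_n\phi(\cdot-n):(c_n)\in\ell^2\}$. On $\mathcal N$ we have $\gamma=0$ and $q^{\rm ex}=-(\lambda-\lambda_*)\sum|c_n|^2$. Since $\phi$ has positive mean on $|x|=R_1$, $H^1(\Omega)=\mathcal P\oplus\mathcal N$. For $\lambda_*<\lambda<\lambda_\sharp$, we also have $H^1(\Omega)=\mathcal V\oplus\mathcal N$, where $\mathcal V$ is the $q^{\rm ex}$-orthogonal complement of $\mathcal N$.

Write $u\in\mathcal V$ as $p+w$ with $p\in\mathcal P$ and $w\in\mathcal N$. Orthogonality gives
\[
q^{\rm ex}[u]=q^{\rm ex}[p]-q^{\rm ex}[w].
\]
Thus $q^{\rm ex}$ is coercive on $\mathcal V$ and satisfies \eqref{eq:trace} there. It follows that the exterior problem is uniquely solvable, that its solution lies in $\mathcal V$, and that
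\[
\langle T_\lambda h,h\rangle=\max_{u\in\mathcal V}\big(2\operatorname{Re}\langle h,\gamma u\rangle-q^{\rm ex}[u]\big).
\]
The uniform bound follows from \eqref{eq:trace}, and $T^Y_\lambda\le T_\lambda$ follows from $\mathcal H_Y\subset\mathcal V$. The form is analytic in $\lambda$, hence so is $T_\lambda$. If $u$ is the solution, then
\begin{equation}\label{eq:dT}
\p_\lambda\langle T_\lambda h,h\rangle=\int_\Omega b|u|^2+2\pi(\p_\lambda\eta_\lambda)|m(u)|^2\ge0.\qedhere
\end{equation}
\end{proof}

Consequently, as $\lambda\downarrow\lambda_*$, the forms $\langle T_\lambda h,h\rangle$ decrease to the form of a bounded operator $T_*\ge T^Y_{\lambda_*}$.

\subsection{The characteristic equation}

Let $M(r,\lambda)=Z(r,\lambda)+T_\lambda$. By Lemmas \ref{lem:Z} and \ref{lem:T}, $M$ is coercive on the hyperplane $m(h)=0$. We may therefore define
\begin{equation}\label{eq:F}
F(r,\lambda)=\frac1{2\pi}\min_{m(h)=1}\langle Mh,h\rangle
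=z_0+\min_{m(h)=1}\Big(\sum_{n\ne0}z_n|\hat h_n|^2+\frac1{2\pi}\langle T_\lambda h,h\rangle\Big).
\end{equation}
We define $F^Y(r,\lambda)$, for $0<\lambda<\bar\lambda$, by using $T^Y_\lambda$ instead of $T_\lambda$. We define $F_*(r)$ by using $Z(r,\lambda_*)$ and $T_*$. These three functions are analytic, and
\begin{equation}\label{eq:compare}
F\ge F^Y,\qquad F_*\ge F^Y(\cdot,\lambda_*).
\end{equation}

\begin{prop}\label{prop:F}
\begin{itemize}
\item[(i)] Each of $F$, $F^Y$ and $F_*$ has a negative second derivative in $\ln r$, and tends to $-\infty$ as $r\to0$, uniformly in $\lambda$. Its difference with $z_0$ is nonincreasing in $r$.
\item[(ii)] The number $\omega$ is a defect frequency if and only if $F(r,\lambda)=0$. It is then simple, and $\p_\lambda F>0$. If $F>0$, then $M$ is positive and invertible.
\item[(iii)] $F(r,\lambda)\to F_*(r)$ as $\lambda\downarrow\lambda_*$. If $F_*(r)\ge0$, then $F(r,\lambda)>0$ for all $\lambda\in(\lambda_*,\lambda_\sharp)$.
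\item[(iv)] $F^Y(r,\lambda)$ has the sign of $\lambda-\lambda_Y(r)$. If $\lambda_Y(r)<\bar\lambda$ and $\psi_r$ is the datum of $\phi_r$, then $m(\psi_r)\ne0$ and, at $\lambda=\lambda_Y(r)$,
\begin{equation}\label{eq:hadamard}
\p_\lambda F^Y=\frac1{2\pi\, m(\psi_r)^2},\qquad \lambda_Y'(r)=-\langle\p_rZ\,\psi_r,\psi_r\rangle .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The last minimum in \eqref{eq:F} is an infimum of concave nonincreasing functions of $\ln r$. Hence $\ddot F\le\ddot z_0<0$. Testing with $h=1$ gives $F\le z_0+C$, and Lemma \ref{lem:Z}(iii) gives the limit as $r\to0$. The same argument applies to $F^Y$ and $F_*$. This proves (i).

Let $u\in H^1(\R^2)$ solve \eqref{eq:pde}, and let $h$ be the datum of $u|_B$. Then $q^{\rm ex}(u,v)=-\langle h,\gamma v\rangle$, so $Zh=\gamma u=-T_\lambda h$. Conversely, if $Mh=0$, the interior solution for $h$ and the exterior solution for $-h$ have the same trace and form a global solution. The eigenspace is therefore isomorphic to $\ker M$.

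The minimizer $h$ in \eqref{eq:F} is characterized by $m(h)=1$ and the condition that $Mh$ is constant, and this constant is $F$. Since $M$ is coercive on $m(h)=0$, its kernel is spanned by the minimizer when $F=0$. If $F\ne0$ then $M$ is invertible, and it is positive if $F>0$.

Now let $u\neq 0$ consist of the interior solution for the minimizer $h$ and the exterior solution for $-h$. Their means on $\Gamma$ are $z_0$ and $z_0-F$. Adding \eqref{eq:dT} to its interior analogue, in which the rank-one term has the opposite sign, we obtain
\begin{equation}\label{eq:dF}
\p_\lambda F=\frac1{2\pi}\int_{\R^2}b|u|^2+(\p_\lambda\eta_\lambda)(F-2z_0)\,F .
\end{equation}
This completes (ii).

The limit in (iii) follows from the norm continuity of $Z$, the boundedness of the minimizers and the monotone convergence of $T_\lambda$. The coefficient $g=(\p_\lambda\eta_\lambda)(F-2z_0)$ is bounded near $\lambda_*$. By \eqref{eq:dF}, $F\exp(-\int_{\lambda_*}^\lambda g)$ is strictly increasing, which proves (iii).

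In the same way, the zeros of $F^Y(r,\cdot)$ are the Dirichlet eigenvalues of the cell below $\bar\lambda$, and \eqref{eq:dF} holds for $F^Y$. So $F^Y$ can only cross zero upwards, and it is negative for small $\lambda$ by Lemma \ref{lem:Z}(iii). At the zero, $\psi_r$ spans the kernel of $Z+T^Y_\lambda$, so $h=\psi_r/m(\psi_r)$ and $u=\phi_r/m(\psi_r)$. Since $\p_rF^Y=\frac1{2\pi}\langle\p_rZ\,h,h\rangle$, the implicit function theorem gives \eqref{eq:hadamard}.
\end{proof}

\section{Subwavelength localized modes}\label{sec:main}

\subsection{Existence and uniqueness of the localized mode}

We first define the critical radius. It depends only on $\delta$ and $\tau$.

\begin{lem}\label{lem:R0}
The set $\mathcal A=\{r:\omega_Y(r)<\bar\omega\}$ is an open interval containing $R$. On $\mathcal A$, the function $\omega_Y$ is analytic and has exactly one critical point $R_0$, which is a nondegenerate minimum.
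\end{lem}

\begin{proof}
By Proposition \ref{prop:F}, $\mathcal A$ is the increasing union of the open intervals $\{F^Y(\cdot,\lambda)>0\}$, $\lambda<\bar\lambda$, and $\inf\mathcal A>0$. At a critical point, $\ddot\lambda_Y=-\ddot F^Y/\p_\lambda F^Y>0$. Hence there is at most one.

At an endpoint of $\mathcal A$ other than $1/2$, $\lambda_Y$ tends to $\bar\lambda$. If $r\in\mathcal A$ and $r\ge0.47$, then \eqref{eq:delta} gives $(1-\delta)\tau^2\lambda_Yr^2\ge4\delta$. So $\dot F^Y\le\dot z_0<0$ at $\lambda=\lambda_Y(r)$, and $\lambda_Y'(r)>0$. Therefore $\lambda_Y$ attains its minimum in $\mathcal A$.
\end{proof}

Next we need the behaviour of the unperturbed crystal near the band edge. Write $\psi=\psi_R$ and $(\chi\otimes\chi)f=\langle f,\chi\rangle\chi$. Note that $F(R,\lambda)\ge F^Y(R,\lambda)>0$ for $\lambda>\lambda_*$, so $M(R,\lambda)$ is positive and invertible. The following lemma is proved in Subsection \ref{sub:edge}.

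\begin{lem}\label{lem:edge}
There is $c_\delta>0$ such that $\omega_1^\alpha=\omega_*-\frac12c_\delta|\alpha-\alpha^*|^2+O(\omega_*|\alpha-\alpha^*|^3)$ near $\alpha^*$. Put $t=\omega/\omega_*-1$ and $\chi=\psi/\sqrt{4\pi\omega_*c_\delta}$. There is a bounded symmetric operator $K:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ such that, as $t\downarrow0$,
\begin{equation}\label{eq:Minv}
M(R,\lambda)^{-1}=\ln(1/t)\,\chi\otimes\chi+K+O(t^{1/2}).
\end{equation}
The remainders, the norms of $\chi$ and $K$, and the bounds $c\le c_\delta/\sqrt\delta\le C$ are uniform at high contrast.
\end{lem}

Since $\langle M^{-1}1,1\rangle=2\pi/F$ and $m(\chi)\ne0$, \eqref{eq:Minv} implies
\[
F_*(R)=0 .
\]
We define
\[
\I=\{r:F_*(r)\ge0\},\qquad \J=\{r:F(r,\lambda)>0\text{ for some }\lambda\in(\lambda_*,\lambda_\sharp)\}.
\]
By concavity, $\I$ is an interval. By Proposition \ref{prop:F}, $F(r,\cdot)$ crosses zero only upwards, so the open intervals $\{F(\cdot,\lambda)>0\}$ increase with $\lambda$, and each contains $\I$. Their union $\J$ is an open interval with $\inf\J>0$. The function $F(r,\cdot)$ has a zero precisely when it starts negative and becomes positive, that is, when $r\in\J\setminus\I$. The zero is then unique; call it $\lambda_d(r)$.

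If $R\ne R_0$, then $F_*(R_0)\ge F^Y(R_0,\lambda_*)>0$. So $R_0$ is interior to $\I$, and $R$ is an endpoint. If $R=R_0$, then $F_*-F^Y(\cdot,\lambda_*)$ is nonnegative and vanishes at $R$. Hence $\dot F_*(R)=\dot F^Y(R,\lambda_*)=0$, and strict concavity gives $\I=\{R\}$.

For each $\lambda$ in the window, $F(\cdot,\lambda)$ is concave in $\ln r$, positive on $\I$ and negative near $r=0$. It thus has exactly one zero to the left of $\I$, where $\dot F>0$. It has at most one zero to the right of $\I$, where $\dot F<0$. Since $\dot\lambda_d=-\dot F/\p_\lambda F$, this gives the monotonicity of $\lambda_d$ on both sides. Finally, \eqref{eq:compare} and Proposition \ref{prop:F}(iv) compare $\I$, $\J$ and $\lambda_d$ with $\lambda_Y$. We have obtained our main result.

\begin{thm}\label{thm:main}
Assume \eqref{H}, and let $0<r<1/2$. The intervals $\I\subset\J$ have the following properties.
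\begin{itemize}
\item[(i)] If $r\in\J\setminus\I$, there is exactly one defect frequency $\omega_d(r)$ in $(\omega_*,\omega_\sharp)$, and it is simple. For every other $r$ there is none.
\item[(ii)] With $R_0$ as in Lemma \ref{lem:R0},
\[
\I=\begin{cases}
[R,\widetilde R]\cap(0,1/2)\ \text{ for some }\widetilde R\in(R_0,1/2],&\text{if }R<R_0,\\
\{R\},&\text{if }R=R_0,\\
[\widetilde R,R]\ \text{ for some }\widetilde R\in(0,R_0),&\text{if }R>R_0.
\end{cases}
\]
\item[(iii)] $\I$ contains every $r$ with $\omega_Y(r)\le\omega_*$, and $\J$ contains every $r$ with $\omega_Y(r)<\omega_\sharp$. Moreover, $\omega_d(r)\le\omega_Y(r)$.
\item[(iv)] The function $\omega_d$ is analytic. On the part of $\J$ to the left of $\I$, which is never empty, it decreases strictly from $\omega_\sharp$ to $\omega_*$. On the part to the right of $\I$, if there is one, it increases strictly from $\omega_*$.
\end{itemize}
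\end{thm}

\begin{rmk}
By \eqref{eq:upper}, $\J$ contains every $r$ with $r^2\ln(1/2r)>2\delta/(\tau\omega_\sharp)^2$. For fixed $R$, $\omega_\sharp$ stays bounded away from zero as $\delta\to0$. So $\J$ exhausts $(0,1/2)$, and the theorem accounts for every mode above the band whose frequency is $O(\sqrt\delta)$.
\end{rmk}

\begin{rmk}
Removing the central bubble creates no defect frequency, as asserted in the introduction of \cite{AFHY}. Indeed, every solution in an empty disk $B$ has a datum with $m(h)=0$. For an eigenfunction we get $2\pi\sum_{n\ne0}z_n|\hat h_n|^2+\langle T_\lambda h,h\rangle=0$, where the $z_n$ are the positive multipliers of the empty disk. So $h=0$ and $u=0$ in $\Omega$, and therefore $u=0$ everywhere.
\end{rmk}

\subsection{The resonant frequency of the localized mode}

Let $r=R+\epsilon\notin\I$, with $|\epsilon|<\epsilon_0$ small. A piecewise linear radial change of variables in $B$ maps $D_R$ onto $D_r$ and changes both integrals of the Rayleigh quotient by factors $1+O(\epsilon)$. Hence $\omega_Y(r)=\omega_*(1+O(\epsilon))$. By Theorem \ref{thm:main}(iii), $r\in\J$, and $t=\omega_d(r)/\omega_*-1$ is $O(|\epsilon|)$.

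Put $L=\ln(1/t)$ and $V(r)=Z(r,\lambda_*)-Z(R,\lambda_*)=O(\epsilon)$. For small $\epsilon_0$ we can define the real analytic function
\begin{equation}\label{eq:Phi}
\Phi(r)=-\big\langle V(r)\,(\Id+KV(r))^{-1}\chi,\chi\big\rangle,\qquad|r-R|<\epsilon_0 .
\end{equation}
Let $h\neq0$ satisfy $M(r,\lambda_d)h=0$. By Lemmas \ref{lem:Z} and \ref{lem:edge},
\[
M(r,\lambda_d)=M(R,\lambda_d)+V_t,\qquad M(R,\lambda_d)^{-1}=L\,\chi\otimes\chi+K_t,
\]
where $V_t=V(r)+O(t)$ and $K_t=K+O(t^{1/2})$. Therefore
\[
(\Id+K_tV_t)h=-L\langle V_th,\chi\rangle\chi .
\]
The operator on the left is invertible, so $\langle V_th,\chi\rangle\ne0$. Solving for $h$ and substituting into this pairing gives
\[
\frac1L=-\big\langle V_t(\Id+K_tV_t)^{-1}\chi,\chi\big\rangle=\Phi(r)+O(t^{1/2}).
\]
It follows that $\Phi(r)>0$ and $1/\Phi(r)=L+O(t^{1/2}L^2)$. Thus $t=e^{-1/\Phi(r)}(1+O(t^{1/3}))$.

It remains to expand $\Phi$. Let primes denote derivatives in $r$ at $R$. From \eqref{eq:Phi} and \eqref{eq:hadamard},
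\[
\Phi'(R)=-\langle Z'\chi,\chi\rangle=\frac{\lambda_Y'(R)}{4\pi\omega_*c_\delta},\qquad
\Phi''(R)=-\langle Z''\chi,\chi\rangle+2\langle KZ'\chi,Z'\chi\rangle .
\]
Suppose that $R=R_0$, so that $\langle Z'\chi,\chi\rangle=0$. The first term of $\Phi''(R)$ is then $-R^{-2}\langle\ddot Z\chi,\chi\rangle$, which is positive by Lemma \ref{lem:Z}(i). By \eqref{eq:Minv}, the second term is the limit of $2\langle M(R,\lambda)^{-1}Z'\chi,Z'\chi\rangle\ge0$. Hence $\Phi''(R)>0$.

All the bounds used here are uniform at high contrast, by Lemmas \ref{lem:Z}(iv) and \ref{lem:edge}. This proves the following theorem.

\begin{thm}\label{thm:asym}
Assume \eqref{H}. There is $\epsilon_0>0$ such that, if $r=R+\epsilon\notin\I$ and $|\epsilon|<\epsilon_0$, then $r\in\J$, $\Phi(r)>0$ and
\[
\omega_d(r)-\omega_*=\omega_*\,e^{-1/\Phi(r)}\Big(1+O\big(e^{-1/(3\Phi(r))}\big)\Big).
\]
The number $\epsilon_0$, the remainder and the bounds on each derivative of $\Phi$ are uniform at high contrast. As $\epsilon\to0$, there are two cases.
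\begin{itemize}
\item[(i)] If $R\ne R_0$, a defect frequency exists if and only if $\epsilon(R-R_0)>0$, and then
\begin{equation}\label{eq:law}
\omega_d-\omega_*=A\,\omega_*\exp\Big(-\frac{2\pi c_\delta}{\epsilon\,\omega_Y'(R)}\Big)\big(1+O(\epsilon)\big),\qquad A=\exp\Big(\frac{\Phi''(R)}{2\Phi'(R)^2}\Big).
\end{equation}
\item[(ii)] If $R=R_0$, a defect frequency exists for both signs of $\epsilon$. In this case $\Phi''(R)>0$ and
\[
\ln\frac{\omega_d-\omega_*}{\omega_*}=-\frac{2}{\Phi''(R)\,\epsilon^2}+O\Big(\frac1{|\epsilon|}\Big).
\]
\end{itemize}
\end{thm}

\subsection{The high-contrast limit}

Let $S(r)=r\,\capa'(r)-2\,\capa(r)$. By Hadamard's formula, $\capa'(r)=\int_{\p D_r}|\p_\nu v_r|^2$, so this is the function whose sign is studied in \cite{AFHY}. Let $c_Y=4\sqrt\pi/\Gamma(1/4)^2=0.53935\ldots$ be the conformal radius of $Y$ at the origin, where $\Gamma(\cdot)$ is Euler's function. We use the classical fact that $2\pi/\capa(r)+\ln r\to\ln c_Y$ as $r\to0$ \cite[Chapter 4]{Ahlfors}.

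\begin{prop}\label{prop:limit}
\begin{itemize}
\item[(i)] The function $S$ has exactly one zero $R_0^0$ in $(0,1/2)$, and $R_0^0\le c_Ye^{-1/2}<0.3272$. As $\delta\to0$, we have $R_0\to R_0^0$ and $\lambda_Y'(r)/\delta\to S(r)/(\pi\tau^2r^3)$ locally uniformly.
\item[(ii)] If $R<r<1/2$ and $r^2\ln(c_Y/r)<R^2\ln(c_Y/R)$, then $r\in\J\setminus\I$ for all small $\delta$. Such radii $r$ exist for every $R\in[0.12,1/2)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $k(r)=2\pi/\capa(r)$. Let $\delta\to0$ in the equation $F^Y(r,\lambda_Y(r))=0$. By \eqref{eq:limit} and Lemma \ref{lem:Z}(iv),
\[
k(r)=\ln(1/2r)+\min_{m(h)=1}\Big(\sum_{n\ne0}\frac{\tanh(|n|\ln(1/2r))}{|n|}|\hat h_n|^2+\frac1{2\pi}\langle T^Y_0h,h\rangle\Big).
\]
So $k+\ln r$ is concave and nonincreasing in $\ln r$, with limit $\ln c_Y$ as $r\to0$. Hence $k\le\ln(c_Y/r)$, $\dot k\le-1$, and $\dot k\to-1$ as $r\to0$. The function $\dot k+2k$ is therefore strictly decreasing, positive near $0$, and negative for $r>c_Ye^{-1/2}$. Since $S=-2\pi(\dot k+2k)/k^2$, the claims on $S$ follow.

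Locally uniformly in $r$, we have $\|\phi_r\|_{H^1}=O(\sqrt\delta)$. As $\phi_r$ solves the Helmholtz equation in $B\setminus\overline{D_r}$, also $\|\psi_r\|_{H^{-1/2}}=O(\sqrt\delta)$. By \eqref{eq:hadamard}, the $\mu$-derivative of $F^Y(r,\delta\mu)$ at its zero is bounded below. By Lemma \ref{lem:Z}(ii) and (iv), its first and second derivatives in $(r,\mu)$ are bounded. Thus $\lambda_Y/\delta$ is locally bounded in $C^2$, and the first limit in \eqref{eq:limit} holds locally in $C^1$. This gives the limit of $\lambda_Y'/\delta$, and hence that of $R_0$.

For (ii), recall that $F_*-z_0$ is nonincreasing and that $F_*(R)=0$. For $r>R$ this gives
\[
F_*(r)\le z_0(r,\lambda_*)-z_0(R,\lambda_*)\longrightarrow k(R)\Big(1-\frac{R^2}{r^2}\Big)-\ln\frac rR\qquad(\delta\to0).
\]
Since $k(R)\le\ln(c_Y/R)$, the limit is negative under the stated inequality. Also, $r\in\J$ for small $\delta$. Finally, $r^2\ln(c_Y/r)$ increases and then decreases, and its value at $0.12$ (namely $0.0216\ldots$) exceeds its value at $1/2$ (namely $0.0189\ldots$).
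\end{proof}

\begin{rmk}
For $\tau=1$ and $R\ne R_0^0$, the exponent in \eqref{eq:law} is
\[
-\frac{4\pi^2c_\delta\,\omega_*R^3}{\delta\epsilon\,S(R)}\,(1+o(1))\qquad(\delta\to0),
\]
which is the leading term found in \cite{AFHY}. The remainder in \eqref{eq:law} is then uniform in small $\delta$, and the prefactor is of order $\sqrt\delta$. The bound on $R_0^0$ agrees with the value $0.326$ computed in \cite{AFHY}. It shows that the transition occurs strictly below the value $1/3$ suggested there.
\end{rmk}

\subsection{Proof of Lemma \ref{lem:Z}}\label{sub:concave}

\noindent\textbf{Computation of $z_n$.} Let $n\ge0$, $x=\omega r$ and $X=\tau x$, so that $x,X\le1/2$. For functions of $\rho$, a dot denotes $\rho\,\mathrm d/\mathrm d\rho$. Let $N$ solve $\ddot N=(n^2-\lambda\rho^2)N$ with $N(1/2)=1$, and with $\dot N(1/2)=0$ if $n\ge1$ and $\dot N(1/2)=-\eta_\lambda$ if $n=0$. For $n=0$, $N=J_0(\omega\rho)/J_0(\omega/2)$. For $n\geq1$, $N$ is convex in $\ln\rho$. In both cases $N\ge1$ and $\dot N\le0$ on $(0,1/2]$. Put
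\[
\sigma=\frac{XJ_n'(X)}{J_n(X)},\qquad \nu=-\frac{\dot N(r)}{N(r)}\ge0,\qquad p_b=n^2-X^2,\qquad p_w=n^2-x^2 .
\]
Bessel's equation gives $\dot\sigma=p_b-\sigma^2$ and $\dot\nu=\nu^2-p_w$.

Let $U(\rho)e^{in\theta}$ be the regular solution in $B$ with $U(r)=1$. The transmission condition gives $\dot U(r+)=\sigma/\delta$. The Wronskian $\dot UN-U\dot N$ is constant on $(r,1/2]$. At $1/2$ it is the Fourier coefficient of the datum, and at $r$ it equals $N(r)(\sigma+\delta\nu)/\delta$. We show below that $\sigma+\delta\nu\ne0$. Integrating the derivative of $U/N$, we get
\begin{equation}\label{eq:zn}
z_n=\frac{\delta}{N(r)^2(\sigma+\delta\nu)}+\int_r^{1/2}\frac{\dx\rho}{\rho N(\rho)^2}.
\end{equation}
Differentiating twice and using the equations for $\sigma$ and $\nu$,
\begin{equation}\label{eq:zdd}
\dot z_n=-\frac{W}{N(r)^2(\sigma+\delta\nu)^2},\qquad
\ddot z_n=-\frac{2(\nu P_1+\delta P_2)}{N(r)^2(\sigma+\delta\nu)^3}.
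\end{equation}
Here, with $\beta=X^2-\delta x^2$,
\begin{align*}
W&=(1-\delta)\sigma^2+\delta(p_b-\delta p_w),\qquad \tfrac12\dot W=(1-\delta)\sigma\dot\sigma-\delta\beta,\\
P_1&=W\sigma+\delta(1-\delta)\sigma\dot\sigma-\delta^2\beta,\\
P_2&=Wp_w-\dot\sigma(p_b-\delta p_w)-\sigma\beta .
\end{align*}
By \eqref{eq:delta}, $\delta x^2\le X^2/19$, so $\frac{18}{19}X^2\le\beta\le X^2\le\frac14$.

\medskip
\noindent\textbf{The case $n\ge1$.} The product formula for $J_n$ gives $\sigma=n-\sum_k2X^2/(j_{n,k}^2-X^2)$. Hence $\sigma\le n$ and $\dot\sigma\le0$, so $\sigma^2\ge p_b\ge\frac34n^2$. By continuity from $X=0$,
\[
\tfrac{\sqrt3}2\,n\le\sigma\le n,\qquad -\tfrac14\le\dot\sigma\le0 .
\]
In particular, $\sigma+\delta\nu>0$. Moreover, $p_w\ge\frac34n^2$, $p_b-\delta p_w>0$ and $W\ge n^2/2$. Therefore
\[
P_1\ge\sigma\Big(\frac12-\frac\delta4\Big)-\frac{\delta^2}4>0,\qquad P_2\ge\frac38n^4-\frac n4>0 .
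\]
By \eqref{eq:zdd}, $\dot z_n<0$ and $\ddot z_n<0$.

\medskip
\noindent\textbf{The case $n=0$.} Here $\sigma=-y$ with $y=\eta(X)$, and $\nu=\eta(x)$. By \eqref{eq:eta}, $X^2/2\le y\le0.52X^2$, $\nu\le0.13$ and $\delta\nu\le0.52X^2/19$. So $\sigma+\delta\nu<0$. We have $\dot\sigma=-(X^2+y^2)$, $p_b-\delta p_w=-\beta$ and $W=(1-\delta)y^2-\delta\beta$. Consequently,
\begin{align*}
P_1&=-(1-\delta)^2y^3+\delta y\big(\beta+(1-\delta)X^2\big)-\delta^2\beta\le1.04\,\delta X^4,\\
P_2&=-Wx^2-\beta(X^2+y^2-y)\le\beta\,(\delta x^2-X^2+y)\le-0.4\,X^4 .
\end{align*}
Thus $\nu P_1+\delta P_2\le(0.14-0.4)\delta X^4<0$. The denominator of $\ddot z_0$ in \eqref{eq:zdd} is also negative, so $\ddot z_0<0$. This proves (i).

Next, $W>X^2((1-\delta)X^2/4-\delta)$, which gives the second claim of (iii). The first follows from \eqref{eq:zn}, because $N\ge1$ and $N^2(y-\delta\nu)\le0.52X^2/J_0(1/2)^2\le X^2$.

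\medskip
\noindent\textbf{Bounds and analyticity.} On functions with mean zero on all circles, Wirtinger's inequality and $\lambda b\le a$ give $q^{\rm in}[u]\ge\frac34\int_Ba|\nabla u|^2$. Together with the nonvanishing Wronskian for $n=0$, this gives unique solvability.

For $n\ge1$, $2\pi/z_n$ is the minimum of $q^{\rm in}$ over functions $U(\rho)e^{in\theta}$ with $U(1/2)=1$. Since $a\ge1$, this yields $1/z_n\ge3n/4$. The trial function which vanishes on $D_r$ and is harmonic in the annulus yields $1/z_n\le n\coth(n\ln(1/2r))$. This completes (ii).

For $r$ near $r_0$, pull the form back by the piecewise linear radial map of $B$ which takes $D_{r_0}$ onto $D_r$. On functions with mean zero on all circles, the resulting form is coercive and analytic in $(r,\lambda)$. Its derivatives are bounded by multiples of $\int_Ba|\nabla u|^2$, with constants independent of $\delta$. The nonradial part of $Z$ is therefore analytic with uniform bounds. For $z_0$, analyticity and the assertions of (iv) follow from \eqref{eq:zn}, since $\eta(X)/\delta\to\tau^2\mu r^2/2$ uniformly for complex $(r,\mu)$ in bounded sets.

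Finally, let $n\ge1$. The first term of \eqref{eq:zn} is at most $2\delta/n$. With $n'=\sqrt{n^2-\lambda}$, the comparison principle gives
\[
\cosh(n'\ln(1/2\rho))\le N(\rho)\le\cosh(n\ln(1/2\rho)).
\]
So the second term lies between $\tanh(n\ln(1/2r))/n$ and $\tanh(n'\ln(1/2r))/n'$. This proves (iv). \qed

\subsection{Proof of Lemma \ref{lem:edge}}\label{sub:edge}

In this proof $r=R$. We keep track of the powers of $\delta$, so that all constants are uniform at high contrast. In that regime $\lambda_*$ is comparable to $\delta$, and $\lambda_\sharp\ge c$. Let $\phi^\alpha$ be the first Bloch eigenfunction, with $\int_Yb|\phi^\alpha|^2=1$, and put $\xi=\alpha-\alpha^*$. We may take $\phi^{\alpha^*}=\phi$ in $Y$. The Poincar\'e inequality gives
\[
\|u\|_\delta^2:=\int_Y\big(a|\nabla u|^2+\delta b|u|^2\big)\ge c\|u\|_{H^1(Y)}^2 .
\]
Hence $\Pi^\alpha=\delta^{-1}\gamma\phi^\alpha\otimes\gamma\phi^\alpha$ is bounded.

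\medskip
\noindent\textbf{The maximum is unique and nondegenerate.} Let $\vartheta\ge0$ be a smooth function, positive at $(1/2,0)$ and supported in a small disk about this point which avoids the bubbles. Put $\tilde\phi=\phi/\sqrt\delta$, take $\lambda=\lambda_*$, and set
\[
k_0=-q_Y(\vartheta,\tilde\phi)=-\int_{\p Y}\vartheta\,\p_\nu\tilde\phi .
\]
Hopf's lemma gives $k_0>0$. Applied to the limit in \eqref{eq:limit}, it also gives $k_0\ge c$ at high contrast.

The function $w=\sum_ne^{i\alpha\cdot n}\vartheta(\cdot-n)$ is $\alpha$-quasi-periodic. As $\phi$ is even in $x_1$, $q_Y(w,\tilde\phi)=-(1+e^{-i\alpha_1})k_0$. Choose $\zeta=k_0(1+e^{i\alpha_1})/\|\nabla\vartheta\|^2$. Since $q_Y[\tilde\phi]=0$ and $q_Y[w]\le\|\nabla\vartheta\|^2$,
\[
q_Y[\tilde\phi+\zeta w]\le-c\,|1+e^{i\alpha_1}|^2,\qquad \int_Yb|\tilde\phi+\zeta w|^2\le C/\delta .
\]
The same holds with $\alpha_2$ in place of $\alpha_1$. By the min-max principle,
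\begin{equation}\label{eq:nondeg}
d(\xi):=(\lambda_*-\lambda_1^\alpha)/\delta\ge c|\xi|^2,\qquad\xi\in[-\pi,\pi]^2 .
\end{equation}

\medskip
\noindent\textbf{Smoothness near $\alpha^*$.} Choose a smooth map $\Xi:\R^2\to\R^2$ such that $\Xi(x)-x$ is periodic and $\Xi=0$ near $\overline{D_R}$. Multiplication by $e^{i\xi\cdot\Xi}$ maps $\alpha^*$-quasi-periodic functions onto $\alpha$-quasi-periodic ones. It changes $\int_Ya|\nabla u|^2$ by a polynomial in $\xi$ whose coefficients are integrals over the liquid only. The change is thus at most $C|\xi|\,\|u\|_\delta^2$.

In $L^2(Y,\delta b\dx x)$, the first eigenvalue $\lambda_*/\delta$ of this form is bounded. By Proposition \ref{prop:gap}, it is simple and its distance to the other eigenvalues is bounded below. Expand the resolvent, as a map from the dual of the form domain to the form domain, in a Neumann series on a circle around this eigenvalue \cite[Chapter VII]{Kato}. This shows that $d(\xi)$ and $\Pi^\alpha$ are analytic and bounded in a fixed complex neighbourhood of $\xi=0$.

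The symmetries of the square force the Hessian of $d$ to be scalar. Hence
\[
d(\xi)=d_0|\xi|^2+O(|\xi|^3),\qquad\Pi^\alpha=\Pi^{\alpha^*}+O(|\xi|),
\]
where $c\le d_0\le C$ by \eqref{eq:nondeg}. This is the expansion of $\omega_1^\alpha$, with $c_\delta=\delta d_0/\omega_*$.

\medskip
\noindent\textbf{The resolvent on $\Gamma$.} For $g\in H^{-1/2}(\Gamma)$, let $u\in H^1(\R^2)$ solve $q_{\R^2}(u,v)=\langle g,\gamma v\rangle$ for all $v$, and put $Gg=\gamma u$. Let $s=(\lambda-\lambda_*)/\delta=(\lambda_*/\delta)(2t+t^2)$. The Floquet transform gives
\[
G=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\Big(-\frac{\Pi^\alpha}{s+d(\xi)}+\mathcal R^\alpha(\lambda)\Big)\dx\xi,
\]
where $\mathcal R^\alpha$ is the contribution of the higher bands. On the orthogonal complement of $\phi^\alpha$, and for $\lambda\le(\lambda_*+\lambda_\sharp)/2$, we have $q_Y[u]\ge c\int_Y(a|\nabla u|^2+b|u|^2)$. So $\mathcal R^\alpha$ and $\p_\lambda\mathcal R^\alpha$ are bounded.

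The difference
\[
\int_{[-\pi,\pi]^2}\Big(\frac{\Pi^\alpha}{s+d(\xi)}-\frac{\Pi^{\alpha^*}}{s+d_0|\xi|^2}\Big)\dx\xi
\]
is bounded at $s=1$, and its $s$-derivative is $O\big(\int|\xi|(s+|\xi|^2)^{-2}\dx\xi\big)=O(s^{-1/2})$. It therefore equals a bounded constant operator plus $O(s^{1/2})$. The integral of $(s+d_0|\xi|^2)^{-1}$ is $(\pi/d_0)\ln(1/s)$ plus a bounded constant plus $O(s)$. We conclude that
\begin{equation}\label{eq:G}
G=-\frac{\ln(1/t)}{4\pi\omega_*c_\delta}\,\gamma\phi\otimes\gamma\phi+G_0+O(t^{1/2}),
\end{equation}
with $G_0$ bounded and symmetric.

\medskip
\noindent\textbf{Conclusion.} If $h$ is the datum of $u|_B$, then $Zh=\gamma u=T_\lambda(g-h)$. Hence $G=ZM^{-1}T_\lambda=Z-ZM^{-1}Z$.

At $\lambda_*$ we have $Z\psi=\gamma\phi$, so $z_0=m(\phi)/m(\psi)$. Now $m(\phi)\ge c\sqrt\delta$ by positivity and \eqref{eq:limit}. Also, $\|\psi\|_{H^{-1/2}}\le C\sqrt\delta$, since $\phi$ solves the Helmholtz equation in $B\setminus\overline{D_R}$ and $\|\phi\|_{H^1}\le C\sqrt\delta$. Thus $|z_0|\ge c$, and $\chi$ is bounded. By Lemma \ref{lem:Z}, $Z$ is invertible for small $t$, and $Z(R,\lambda)^{-1}=Z(R,\lambda_*)^{-1}+O(t)$. Inserting \eqref{eq:G} into $M^{-1}=Z^{-1}-Z^{-1}GZ^{-1}$ gives \eqref{eq:Minv}. \qed

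\section{Illustration}\label{sec:ex}

The numerical examples of \cite{AFHY} have $\tau=1$ and $\delta=2\cdot10^{-4}$. For these values, \eqref{eq:suff} holds for all $R\in[0.011,0.499]$. Besides \eqref{eq:upper}, we use the lower bound
\begin{equation}\label{eq:lower}
\frac1{\lambda_Y(r)}\le\frac{r^2}{2\delta}\ln\frac1{\sqrt2\,r}+\frac15 .
\end{equation}
To prove it, enlarge $Y$ to the disk of radius $1/\sqrt2$, whose first eigenfunction $u$ is radial. Then $2\pi|u(\rho)|^2\le\int a|\nabla u|^2\cdot\int_\rho^{1/\sqrt2}(a\rho')^{-1}\dx\rho'$. Multiplying by $b\rho$ and integrating gives \eqref{eq:lower}, with $r^2/4+1/8$ in place of $1/5$.

\smallskip
\noindent\textbf{Example 1.} Let $R=0.05$. Then $\lambda_\sharp\ge1/(4\ln10)>0.108$, and $\lambda_*>0.059$ by \eqref{eq:lower}. By \eqref{eq:upper}, $\lambda_Y(0.48)<0.043$ and $\lambda_Y(0.04)<0.1$. So $0.48\in\I$ and $0.04\in\J$. By Theorem \ref{thm:main}, there is exactly one defect frequency for each $r\in[0.04,0.05)$, and none for $r\in[0.05,0.48]$.

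\smallskip
\noindent\textbf{Example 2.} Let $R=0.45$. Then $\omega_\sharp=1$ and $\J\supset[0.011,0.499]$. At $r=0.43$, \eqref{eq:lower} gives $(1-\delta)\lambda_Yr^2>4\delta$. As in the proof of Lemma \ref{lem:R0}, $\lambda_Y'(0.43)>0$, so $R_0<0.43$. There is thus exactly one defect frequency for each $r\in(0.45,0.499]$, and none for $r\in[0.43,0.45]$. Together, the two examples prove the existence and non-existence observed numerically in \cite{AFHY} for $\epsilon=\pm0.03R$.

\smallskip
\noindent\textbf{Example 3.} Let $R=0.2$ and let $\delta$ be small. The function $r^2k(r)$ from the proof of Proposition \ref{prop:limit} increases up to $R_0^0$ and then decreases. Since $\ln(1/2r)\le k(r)\le\ln(c_Y/r)$, it is larger at $0.3$ than at $0.2$. Hence $R<R_0$, and a slightly larger defect creates no mode. The defect $r=0.45$ does create one, by Proposition \ref{prop:limit}(ii).

\section{Concluding remarks}\label{sec:end}

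For the square crystal of circular bubbles, and whenever the first band is subwavelength in the sense of \eqref{H}, we have determined which defect radii create a mode in the window $(\omega_*,\omega_\sharp)$. The mode is unique, its frequency is monotone on each side of the interval $\I$, and a single critical radius separates the dilute and non-dilute regimes.

Some questions remain. The constants in \eqref{H} and \eqref{eq:sharp} have not been optimized, and we make no claim about the part of the gap above $\omega_\sharp$. We have shown that $\omega_d\to\omega_*$ at the second threshold $\widetilde R$ when $\widetilde R<1/2$, but we have not found the rate. As in \cite{AFHY}, the defect is confined to its own cell. It would be interesting to extend the concavity argument to larger defects, to other lattices and to three dimensions.

\end{document}
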